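\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{graphicx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Ricci soliton subgroups of $\C H^n$]{Ricci soliton subgroups of complex hyperbolic spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cidre-D\'iaz and Sanmart\'in-L\'opez classified the connected Lie subgroups of the solvable Iwasawa group of a complex hyperbolic space whose induced metric is a Ricci soliton. We give a short proof of their theorem. The subgroups that do not contain the center of the nilpotent Iwasawa group have constant curvature. For the others, the soliton equation is solved by applying the Leibniz rule to three brackets. The structure theory of solvsolitons is not used.
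\end{abstract}

\maketitle

\section{Introduction}

This note concerns the homogeneous Ricci solitons that appear as submanifolds of the complex hyperbolic space $\C H^n$. Recall that a Riemannian metric $g$ is a \emph{Ricci soliton} if $\ric = cg + \mathcal{L}_\xi g$ for some constant $c$ and some vector field $\xi$.

The solvable factor $AN$ of the Iwasawa decomposition of $SU(1,n)$ acts simply transitively on $\C H^n$, so each Lie subgroup of $AN$ is a homogeneous submanifold. Hashinaga, Kubo and Tamaru~\cite{HKT} determined which subgroups of codimension one are Ricci solitons, and Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite{DST} did the same for the solvable Iwasawa groups of other symmetric spaces. For $\C H^n$, the problem was solved in every codimension by Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS}. Our purpose is to give a simpler proof of their classification.

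To state it, write the Lie algebra of $AN$ as $\g{a} \oplus \g{n}$, with $\g{a} = \R B$, $\g{n} = \g{g}_\alpha \oplus \g{g}_{2\alpha}$ and $\g{g}_{2\alpha} = \R Z$. Here $B$ and $Z = JB$ are unit vectors, and $J$ is the complex structure.

\begin{MainTheorem}[\cite{CS}]
Let $S$ be a connected Lie subgroup of $AN \cong \C H^n$ with $\dim S \geq 2$. The induced metric on $S$ is a Ricci soliton if and only if the Lie algebra $\g{s}$ of $S$ appears in Table~\ref{table:main}. In that case $\g{s}$ belongs to exactly one item, and the geometry of $S$ is given by the last two columns.
\end{MainTheorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|l|}
\hline
Item & Subalgebra $\g{s}$ & Conditions & Einstein & Isometry type \\
\hline
(i) & $\g{m}_{\pi/2} \oplus \R(V+tZ)$ & $\C V \perp \g{m}_{\pi/2}$ & Yes & Euclidean space \\
\hline
(ii) & $\R(B+U+xZ) \oplus \g{m}_{\pi/2} \oplus \R(V+tZ)$ & $\C U, \C V \perp \g{m}_{\pi/2}$ & Yes & Real hyperbolic space \\
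 & & if $V \neq 0$: $\langle JU, V\rangle = -t/2$ & & \\
 & & if $V = 0$: $t = 0$ or $\g{m}_{\pi/2} = 0$ & & \\
\hline
(iii) & $\R(B+U) \oplus \g{m}_\varphi \oplus \g{g}_{2\alpha}$ & $\C U \perp \g{m}_\varphi$, \ $|U| = \tan\varphi$ & Yes & Complex hyperbolic space \\
\hline
(iv) & $\g{m}_\varphi \oplus \g{m}_{\pi/2} \oplus \g{g}_{2\alpha}$ & & No & Heisenberg group $\times\, \R^{\dim \g{m}_{\pi/2}}$ \\
\hline
(v) & $\R(B+U) \oplus \g{m}_{\pi/2} \oplus \g{g}_{2\alpha}$ & $\C U \perp \g{m}_{\pi/2}$, \ $\g{m}_{\pi/2} \neq 0$ & No & Solvable extension of $\R^{1+\dim \g{m}_{\pi/2}}$ \\
\hline
(vi) & $\R(B+U) \oplus \g{m}_\varphi \oplus \g{m}_{\pi/2} \oplus \g{g}_{2\alpha}$ & $\C U \perp \g{m}_\varphi \oplus \g{m}_{\pi/2}$, \ $\g{m}_{\pi/2} \neq 0$ & No & Solvable extension of a \\
 & & $|U|^2 = \frac{\dim \g{m}_\varphi + \dim \g{m}_{\pi/2} + 4}{(\dim \g{m}_\varphi + 4)\cos^2\varphi} - 1$ & & Heisenberg group $\times\, \R^{\dim \g{m}_{\pi/2}}$ \\[1ex]
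\hline
\end{tabular}}
\medskip
\caption{The Ricci soliton subalgebras of dimension at least two.}
\label{table:main}
\end{table}

\begin{remark}[Notation]
Sums written with $\oplus$ are orthogonal, $U, V \in \g{g}_\alpha$, and $x, t \in \R$. A real subspace $\g{w} \subset \g{g}_\alpha$ has \emph{constant K\"ahler angle} $\varphi$ if, for all $X \in \g{w}$, the orthogonal projection of $JX$ onto $\g{w}$ has length $|X|\cos\varphi$. In the table, $\g{m}_\varphi \neq 0$ has constant K\"ahler angle $\varphi \in [0,\pi/2)$, while $\g{m}_{\pi/2}$ is \emph{totally real}, that is, $J\g{m}_{\pi/2} \perp \g{m}_{\pi/2}$, and may be zero. As in the proof in~\cite{CS}, the sum $\g{m}_\varphi \oplus \g{m}_{\pi/2}$ is understood to be a decomposition by K\"ahler angles, so that $\C\g{m}_\varphi \perp \C\g{m}_{\pi/2}$.
\end{remark}

The original proof has two stages. The possible nilradicals are classified first, by means of the Gauss equation, the shape and Jacobi operators, and a normal form for real subspaces of $\C^{n-1}$. They are then extended using Lauret's structure theorem for solvsolitons \cite[Theorem~4.8]{La11}, which rests on geometric invariant theory.

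We use none of these tools, and we divide the problem according to whether $Z \in \g{s}$. If $Z \notin \g{s}$, the subalgebra condition alone forces constant curvature. If $Z \in \g{s}$, the bracket is encoded by a number, a vector $W$ and a skew-symmetric operator $F$, and a single formula gives the Ricci tensor in both the nilpotent and the non-nilpotent case. The soliton equation then produces a sum of squares, which shows that $W = 0$, and a linear equation for the non-zero eigenvalues of $F^2$.

Testing the soliton derivation on a few brackets is the method used for hypersurfaces in~\cite[Section~4]{HKT}, and our argument extends it to all subalgebras. Two other special cases are closely related. For nilpotent $\g{s}$, our condition on $F$ is the cubic identity obtained by Salimi Moghaddam~\cite[Section~2]{SM}. For non-nilpotent $\g{s}$ with $F$ invertible, the Ricci tensor was computed in another basis by Deki\'c, Babi\'c and Vukmirovi\'c~\cite{DBV}. We rederive what we need.

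Section~\ref{section:preliminaries} collects the general facts that we quote. In Section~\ref{section:subalgebras} we describe the subalgebras and compute the Ricci tensor, and in Section~\ref{section:soliton} we solve the soliton equation and prove the Main Theorem.

\section{Preliminaries}\label{section:preliminaries}

We normalize $\C H^n$ to have holomorphic sectional curvature $-1$. The space $\g{g}_\alpha \cong \C^{n-1}$ is $J$-invariant, and for $X, X' \in \g{g}_\alpha$ we have~\cite[Chapter~4]{BTV}
\begin{equation}\label{eq:ambient}
[B,X] = \tfrac12 X, \qquad [B,Z] = Z, \qquad [X,X'] = \langle JX, X'\rangle Z, \qquad [X,Z] = 0.
\end{equation}
Each $\ad Y$ acts by a real scalar on the successive quotients of $0 \subset \g{g}_{2\alpha} \subset \g{n} \subset \g{a} \oplus \g{n}$. Hence every subalgebra is \emph{completely solvable}: it is solvable and its adjoint operators have real eigenvalues. Moreover, since $AN$ is solvable and simply connected, its connected Lie subgroups are simply connected~\cite[Theorem~3.18.12]{Va}. Thus the following standard criterion applies to all of them.

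\begin{proposition}[{\cite[Sections~2 and~5]{Ja}; see also \cite[Section~2]{La11}}]\label{prop:criterion}
A left-invariant metric on a simply connected, completely solvable Lie group with Lie algebra $\g{s}$ is a Ricci soliton if and only if there are $c \in \R$ and a derivation $D$ of $\g{s}$ such that
\[
\ric(Y,Y) = c|Y|^2 + \langle DY, Y\rangle \qquad \text{for all } Y \in \g{s}.
\]
\end{proposition}

This is the so-called semi-algebraic form of the soliton equation. It follows from the uniqueness of the Ricci flow and from the fact that isometric left-invariant metrics on such a group differ by an automorphism~\cite[Theorems~4.3 and~5.2]{GW}. It is known that $D$ can be chosen symmetric, but the proof of this in~\cite[Section~5]{Ja} goes through the proof of Lauret's structure theorem, and we do not assume it.

Define $H \in \g{s}$ by $\langle H, Y\rangle = \tr \ad Y$, and let $\{E_i\}$ be an orthonormal basis of $\g{s}$. By~\cite[7.38]{Be},
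\begin{equation}\label{eq:ricci}
\ric(Y,Y) = q(Y,Y) - \langle [H,Y], Y\rangle,
\end{equation}
where $q$ is the symmetric bilinear form determined by
\begin{equation}\label{eq:besse}
q(Y,Y) = -\frac12 \sum_i |[Y,E_i]|^2 + \frac14 \sum_{i,j} \langle [E_i,E_j], Y\rangle^2 - \frac12 \tr \bigl((\ad Y)^2\bigr).
\end{equation}
As $\ad H$ is a derivation, it can be absorbed into $D$, as is done in~\cite{La11, Ja}. Therefore $S$ is a Ricci soliton if and only if, for some $c \in \R$ and some derivation $D$,
\begin{equation}\label{eq:soliton}
q(Y,Y) = c|Y|^2 + \langle DY, Y\rangle \qquad \text{for all } Y \in \g{s}.
\end{equation}

\section{The subalgebras and their Ricci tensor}\label{section:subalgebras}

Let $\g{s}$ be a subalgebra of $\g{a} \oplus \g{n}$ with $\dim \g{s} \geq 2$, and put
\[
\g{l} = \g{s} \cap \g{n}, \qquad \g{m} = \g{s} \cap \g{g}_\alpha.
\]
Either $\g{s} = \g{l}$, or $\g{s} = \R(B+U+xZ) \oplus \g{l}$ for some $U \in \g{g}_\alpha$ and $x \in \R$. By~\eqref{eq:ambient}, every $Y = X + zZ$ with $X \in \g{g}_\alpha$ satisfies
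\begin{equation}\label{eq:half}
[B+U+xZ, Y] - \tfrac12 Y = \bigl(\langle JU, X\rangle + \tfrac{z}{2}\bigr) Z.
\end{equation}

\begin{lemma}\label{lemma:noZ}
If $Z \notin \g{s}$, then $\g{s}$ is as in item {\rm (i)} or {\rm (ii)} of Table~\ref{table:main}.
\end{lemma}

\begin{proof}
Write $\g{l} = \g{m} \oplus \R(V+tZ)$ with $V \in \g{g}_\alpha$ orthogonal to $\g{m}$. Note that $V = 0$ implies $t = 0$. Since $[\g{l},\g{l}] \subset \g{s} \cap \R Z = 0$, the subspace $\g{m}$ is totally real and $JV \perp \g{m}$. If $\g{s} = \g{l}$, this is item~(i). Otherwise, for $Y \in \g{l}$ the vector in~\eqref{eq:half} also lies in $\g{s} \cap \R Z = 0$. Hence $JU \perp \g{m}$ and $\langle JU, V\rangle = -t/2$. As $B+U+xZ$ is orthogonal to $\g{l}$, we also have $U \perp \g{m}$, and this is item~(ii).
\end{proof}

Assume now that $Z \in \g{s}$, so that $\g{l} = \g{m} \oplus \R Z$. Let $m = \dim \g{m}$, and let $(\cdot)_{\g{m}}$ be the orthogonal projection onto $\g{m}$. Define a skew-symmetric operator $F$ on $\g{m}$ by $FX = (JX)_{\g{m}}$, and write $|F|^2 = -\tr F^2$. If $\g{s} \neq \g{l}$, then $x = 0$ and $U \perp \g{m}$, and we put
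\[
a = (1+|U|^2)^{-1/2}, \qquad T = a(B+U), \qquad W = a\,(JU)_{\g{m}},
\]
so that $T$ is a unit vector orthogonal to $\g{l}$. If $\g{s} = \g{l}$, we put $a = 0$ and $T = W = 0$. In both cases, for $X, X' \in \g{m}$,
\begin{equation}\label{eq:brackets}
[T,X] = \tfrac{a}{2} X + \langle W, X\rangle Z, \quad [T,Z] = aZ, \quad [X,X'] = \langle FX, X'\rangle Z, \quad [X,Z] = 0.
\end{equation}
In particular, $H = \frac{m+2}{2}\, aT$.

\begin{lemma}\label{lemma:q}
For $Y = \tau T + X + zZ$ with $X \in \g{m}$ and $\tau, z \in \R$, we have
\[
q(Y,Y) = -\tfrac{m+4}{4} a^2\tau^2 - \tfrac12 |\tau W + FX|^2 - \tfrac12 \langle W, X\rangle^2 - \tfrac{a}{2} z \langle W, X\rangle + \bigl(\tfrac14 |F|^2 + \tfrac12 |W|^2\bigr) z^2.
\]
\end{lemma}

\begin{proof}
Use an orthonormal basis formed by $T$ (if non-zero), vectors $X_1, \dots, X_m \in \g{m}$, and~$Z$. By~\eqref{eq:brackets},
\begin{gather*}
[Y,T] = -\tfrac{a}{2} X - (\langle W, X\rangle + az) Z, \\
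[Y,X_i] = \tfrac{a}{2}\tau X_i + \langle \tau W + FX, X_i\rangle Z, \qquad [Y,Z] = a\tau Z.
\end{gather*}
The three terms in~\eqref{eq:besse} are therefore given by
\begin{align*}
\textstyle\sum_i |[Y,E_i]|^2 &= \tfrac{a^2}{4}|X|^2 + (\langle W, X\rangle + az)^2 + \tfrac{m+4}{4} a^2\tau^2 + |\tau W + FX|^2, \\
\textstyle\sum_{i,j} \langle [E_i,E_j], Y\rangle^2 &= 2\bigl|\tfrac{a}{2} X + zW\bigr|^2 + 2a^2z^2 + |F|^2 z^2, \\
\tr\bigl((\ad Y)^2\bigr) &= \tfrac{m+4}{4} a^2\tau^2.
\end{align*}
Adding them with coefficients $-\frac12$, $\frac14$ and $-\frac12$ proves the lemma.
\end{proof}

\section{The soliton equation and Main Theorem}\label{section:soliton}

We keep the notation of the previous section, and write $k$ for the rank of $F$.

\begin{proposition}\label{prop:soliton}
Suppose that $Z \in \g{s}$. Then $S$ is a Ricci soliton if and only if the following conditions hold:
\begin{enumerate}[{\rm (a)}]
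\item $W = 0$.
\item $-F^2$ has at most one non-zero eigenvalue, which we denote by $\lambda$.
\item If $\g{s} \neq \g{l}$ and $F \neq 0$, then $(m+4)a^2 = (k+4)\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $c$ and $D$ satisfy~\eqref{eq:soliton}. For every $Y \in \g{s}$ we have
\[
\langle H, DY\rangle = \tr \ad (DY) = \tr [D, \ad Y] = 0,
\]
so $D\g{s} \subset \g{l}$.

We first prove~(a), for which we may assume $\g{s} \neq \g{l}$. Since $[DT,Z] = 0$, applying $D$ to $[T,Z] = aZ$ gives $[T,DZ] = aDZ$. Projecting onto $\g{m}$ we get $\frac{a}{2}(DZ)_{\g{m}} = a(DZ)_{\g{m}}$, and so $DZ \in \R Z$. Thus $\langle D(FW), T\rangle = 0 = \langle DZ, W\rangle$, and polarizing~\eqref{eq:soliton} yields
\[
\langle DT, FW\rangle = 2q(T,FW), \qquad \langle DW, Z\rangle = 2q(W,Z).
\]
Next, the $Z$-component of $D[T,W] = [DT,W] + [T,DW]$ is
\[
\tfrac{a}{2}\langle DW, Z\rangle + |W|^2\langle DZ, Z\rangle = -\langle DT, FW\rangle + \langle DW, W\rangle + a\langle DW, Z\rangle.
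\]
When we express this in terms of $q$, the constant $c$ cancels, and Lemma~\ref{lemma:q} gives
\begin{align*}
0 &= |W|^2 q(Z,Z) - q(W,W) - a\,q(W,Z) + 2q(T,FW) \\
&= \bigl(\tfrac14|F|^2|W|^2 + \tfrac12|W|^4\bigr) + \bigl(\tfrac12|FW|^2 + \tfrac12|W|^4\bigr) + \tfrac{a^2}{4}|W|^2 + |FW|^2.
\end{align*}
Hence $W = 0$.

Now let $X$ be a unit eigenvector of $-F^2$ with eigenvalue $\lambda > 0$, and put $X' = FX/\sqrt{\lambda}$. Then $|X'| = 1$, $FX' = -\sqrt{\lambda}\,X$ and $[X,X'] = \sqrt{\lambda}\,Z$. The $Z$-component of $D[X,X'] = [DX,X'] + [X,DX']$, divided by $\sqrt{\lambda}$, is
\[
\langle DZ, Z\rangle = \langle DX, X\rangle + \langle DX', X'\rangle.
\]
By~\eqref{eq:soliton} and Lemma~\ref{lemma:q}, this says that
\begin{equation}\label{eq:lambda}
\tfrac14|F|^2 - c = -\lambda - 2c.
\end{equation}
This equation determines $\lambda$, which proves~(b). Consequently $|F|^2 = k\lambda$, and \eqref{eq:lambda} becomes the first of the relations
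\begin{equation}\label{eq:c}
c = -\tfrac{k+4}{4}\lambda \quad \text{if } F \neq 0, \qquad\qquad c = -\tfrac{m+4}{4}a^2 \quad \text{if } \g{s} \neq \g{l}.
\end{equation}
The second one is~\eqref{eq:soliton} for $Y = T$, because $\langle DT, T\rangle = 0$. Together they give~(c).

Conversely, assume (a)--(c). By~(c) we can choose $c$ satisfying~\eqref{eq:c}. Define
\[
DT = 0, \qquad D|_{\g{m}} = \tfrac12 F^2 - c\id, \qquad DZ = \bigl(\tfrac14|F|^2 - c\bigr)Z.
\]
Then~\eqref{eq:soliton} holds by Lemma~\ref{lemma:q}. Since $W = 0$, the map $D$ commutes with $\ad T$, so the Leibniz rule holds for the brackets involving $T$. It is trivial for $[\g{m},Z]$, and also for $[\g{m},\g{m}]$ if $F = 0$. If $F \neq 0$, then $F^3 = -\lambda F$ by~(b), and \eqref{eq:lambda} holds by the choice of $c$. Hence, for $X, X' \in \g{m}$,
\[
[DX,X'] + [X,DX'] = \langle (F^3 - 2cF)X, X'\rangle Z = (-\lambda - 2c)[X,X'] = D[X,X'].
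\]
Thus $D$ is a derivation and $S$ is a Ricci soliton.
\end{proof}

It only remains to translate these conditions into the language of Table~\ref{table:main}.

\begin{proof}[Proof of the Main Theorem]
In item~(i) the Lie algebra is abelian, so $S$ is a Euclidean space. In item~(ii) the ideal $\g{l} \neq 0$ is abelian and, by~\eqref{eq:half}, $B+U+xZ$ acts on it as a positive scalar: $1$ if $\g{l} = \R Z$, and $\frac12$ otherwise. Thus $S \cong \g{l} \rtimes \R$ has metric $dr^2 + e^{-2\kappa r}|dy|^2$ for some $\kappa > 0$, and it is a real hyperbolic space. These two items are therefore Einstein. By Lemma~\ref{lemma:noZ}, this settles the case $Z \notin \g{s}$.

Let $Z \in \g{s}$. Condition~(a) of Proposition~\ref{prop:soliton} is automatic if $\g{s} = \g{l}$, and otherwise it means $\C U \perp \g{m}$. To interpret~(b), consider the $F$-invariant decomposition $\g{m} = \im F \oplus \ker F$. Since $J(\ker F) \perp \g{m}$, the subspace $\g{m}_{\pi/2} = \ker F$ is totally real and $\C$-orthogonal to $\im F$. As $\langle -F^2X, X\rangle = |FX|^2 \leq |X|^2$, condition~(b) says that either $F = 0$, or $\g{m}_\varphi = \im F$ has constant K\"ahler angle $\varphi \in [0,\pi/2)$, with $\lambda = \cos^2\varphi$. Conversely, if $\g{m} = \g{m}_\varphi \oplus \g{m}_{\pi/2}$ as in the table, then $F = 0$ on $\g{m}_{\pi/2}$ and $-F^2 = \cos^2\varphi \id$ on $\g{m}_\varphi$, so (b) holds. Finally, (c) reads
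\[
1 + |U|^2 = \frac{\dim \g{m}_\varphi + \dim \g{m}_{\pi/2} + 4}{(\dim \g{m}_\varphi + 4)\cos^2\varphi},
\]
which reduces to $|U| = \tan\varphi$ when $\g{m}_{\pi/2} = 0$. Hence the Ricci solitons with $Z \in \g{s}$ are exactly the following:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & $F = 0$ & $F \neq 0$ \\
\hline
$\g{s} = \g{l}$ & (i) with $V = 0$, $t \neq 0$ & (iv) \\
\hline
$\g{s} \neq \g{l}$, $\ker F = 0$ & (ii) with $V = 0$, $t \neq 0$ & (iii) \\
\hline
$\g{s} \neq \g{l}$, $\ker F \neq 0$ & (v) & (vi)
\end{tabular}
\end{center}
This proves the classification. The items are mutually exclusive, because (i) and~(ii) are distinguished by whether $\g{s} = \g{l}$, items (iii)--(vi) contain $Z$, and the six cells above are disjoint.

We finish with the geometry of items (iii)--(vi). On $\g{m}_\varphi$, the operator $F/\cos\varphi$ is an orthogonal complex structure. In item~(iii) we have $a = \cos\varphi$, so by~\eqref{eq:brackets} the brackets of $\g{s}$ are those of the model~\eqref{eq:ambient} of $\C H^{1+m/2}$ multiplied by $\cos\varphi$. This amounts to rescaling the metric, so $S$ is a complex hyperbolic space, and it is Einstein. In item~(iv), $\g{s}$ is the orthogonal sum of the Heisenberg algebra $\g{m}_\varphi \oplus \g{g}_{2\alpha}$ and the central ideal $\g{m}_{\pi/2}$, so $S$ is the stated Riemannian product. It is not Einstein, since $\ric(Z,Z) > 0 \geq \ric(X,X)$ for $X \in \g{m}$, by~\eqref{eq:ricci} and Lemma~\ref{lemma:q}. In items~(v) and~(vi), $\g{s}$ is a one-dimensional extension of the ideal $\g{l}$, which is abelian in~(v) and of type~(iv) in~(vi). For a unit vector $X \in \g{m}_{\pi/2}$, the same formulas give
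\[
\ric(X,X) = -\tfrac{m+2}{4}a^2 \neq -\tfrac{m+4}{4}a^2 = \ric(T,T),
\]
so these items are not Einstein either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTV} J.~Berndt, F.~Tricerri, L.~Vanhecke: \emph{Generalized Heisenberg groups and Damek-Ricci harmonic spaces.} Lecture Notes in Mathematics \textbf{1598}, Springer-Verlag, Berlin, 1995.

\bibitem{Be} A.~L.~Besse: \emph{Einstein manifolds.} Springer-Verlag, Berlin, 1987.

\bibitem{CS} \'A.~Cidre-D\'iaz, V.~Sanmart\'in-L\'opez: Ricci solitons as submanifolds of complex hyperbolic spaces. \emph{Rev. Mat. Iberoam.} \textbf{42} (2026), no.~1, 323--344. We follow the version arXiv:2407.06999.

\bibitem{DBV} A.~Deki\'c, M.~Babi\'c, S.~Vukmirovi\'c: Classification of left invariant Riemannian metrics on complex hyperbolic space. arXiv:2106.07320.

\bibitem{DST} M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, H.~Tamaru: Codimension one Ricci soliton subgroups of solvable Iwasawa groups. \emph{J. Math. Pures Appl.} \textbf{152} (2021), 69--93.

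\bibitem{GW} C.~S.~Gordon, E.~N.~Wilson: Isometry groups of Riemannian solvmanifolds. \emph{Trans. Amer. Math. Soc.} \textbf{307} (1988), 245--269.

\bibitem{HKT} T.~Hashinaga, A.~Kubo, H.~Tamaru: Homogeneous Ricci soliton hypersurfaces in the complex hyperbolic spaces. \emph{Tohoku Math. J. (2)} \textbf{68} (2016), 559--568. arXiv:1305.6128.

\bibitem{Ja} M.~Jablonski: Homogeneous Ricci solitons. \emph{J. Reine Angew. Math.} \textbf{699} (2015), 159--182. arXiv:1109.6556.

\bibitem{La11} J.~Lauret: Ricci soliton solvmanifolds. \emph{J. Reine Angew. Math.} \textbf{650} (2011), 1--21.

\bibitem{SM} H.~R.~Salimi Moghaddam: Ricci solitons of left-invariant metrics on Lie groups with derived algebra of dimension at most two. arXiv:2601.10730.

\bibitem{Va} V.~S.~Varadarajan: \emph{Lie groups, Lie algebras, and their representations.} Graduate Texts in Mathematics \textbf{102}, Springer-Verlag, New York, 1984.

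\end{thebibliography}

\end{document}
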